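# Virtual work and maximum path entropy for constrained stochastic dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

It has been argued that an ensemble of random paths between two points must maximize the path entropy if its mean virtual work vanishes. We examine this implication for systems with holonomic constraints. For an open dense set of kinetic energy metrics on any closed configuration manifold, it fails for every potential: each bounded local solution of the stochastic action principle extends to a finite-entropy solution with the prescribed end point. We prove that the implication holds, for invariant potentials, on rotationally symmetric spheres of dimension at least three and on simply connected compact Lie groups. For smooth Markov ensembles it holds on every closed manifold, up to a closed one-form in the Lagrangian.

## 1) Introduction

The principle of virtual work eliminates the reactions of constraints and leads to Hamilton's principle on the configuration manifold. Wang [1] proposed to average it over an ensemble of random paths from $a$ to $b$. This gives the stochastic action principle (SAP)

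$$\overline{\delta A}=0, \tag{1}$$

where $A$ is the Lagrange action. He concluded that the ensemble optimizes $S_{ab}-\eta\overline A$, with $S_{ab}$ a path entropy. For the Shannon entropy this is the path probability $e^{-\eta A}$, which remains a starting point of recent work [2]. However, the entropy in [1] is defined from the variation of the action itself, and the allowed displacements are not specified.

Rigorous versions of Eq.(1) go back to Yasue [3], Guerra and Morato [4] and Zambrini [5]. The closest to ours is that of Lassalle and Cruzeiro [6], who identify it in flat space with a martingale Euler–Lagrange equation. Diffusions on manifolds are treated in [7][8]. These works show that entropy optimizers satisfy Eq.(1).

The converse results known to us have different hypotheses. Uniqueness for forward–backward equations [9] requires a free end point. The characterization of bridges in [10] uses tests that depend on the future of the path. So do irreducibility on simply connected loop spaces [11] and the recent logarithmic Sobolev inequality for loops on round spheres [12].

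Three questions therefore remain when both ends are fixed and displacements do not anticipate the noise. 1) Does Eq.(1) imply maximum Shannon path entropy? 2) If not, how much does it say about the ensemble? 3) Which further properties restore the implication?

Our main result, Theorems 1 and 2, answers the first two. For generic constraints, even on a simply connected manifold, Eq.(1) determines neither the initial momentum nor the entropy. Theorems 3 and 4 prove the implication under symmetry or the Markov property. In particular it holds on the round sphere $S^n$, $n\ge3$, and fails for metrics arbitrarily close to the round one.

## 2) Principle of least action

Let $M$ be a closed connected smooth Riemannian manifold of dimension $n$, and let $V$ be a smooth potential. The action is $A=\int_0^\tau(\frac12|\dot x|^2-V)\,dt$, where $\eta$ has been absorbed in the metric and in $V$. We write

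$$s=\tau-t,\qquad \rho(x)=\operatorname{dist}(x,b).$$

An *ensemble* is a law $P$ on continuous paths $X$ from $a$ to $b$ of duration $\tau$. Entropy and kinetic action both diverge in the continuum. Their difference is defined as minus the relative entropy $H(P|R)$ with respect to the Brownian bridge $R$, with generator $\frac12\Delta$. Thus

$$S_{ab}-\overline A:=-H(P|R)+E_P\!\int_0^\tau\! V\,dt=\log\mathcal Z-H(P|P_*),\qquad dP_*=\mathcal Z^{-1}e^{\int V dt}\,dR. \tag{2}$$

The unique maximizer is $P_*$, the rigorous form of $e^{-A}$. We call $H(P|P_*)$ the *entropy deficit*, and we call $P$ *admissible* if its deficit is finite.

Vectors along a path are carried back to $T_aM\cong\mathbb R^n$ by stochastic parallel transport, and $z$ denotes the antidevelopment of $X$ [13]. Let $h(t,x)$ be the heat kernel of $\frac12\Delta+V$ from $x$ to $b$ in time $s$. The drift of $P_*$ is $w=\nabla\log h$. By Girsanov theory [14], an admissible ensemble has an adapted *momentum* $u$ and a Brownian motion $B$ such that

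$$dz=u\,dt+dB,\qquad H(P|P_*)=\tfrac12E\int_0^\tau|u-w|^2dt. \tag{3}$$

If the decomposition is made in a filtration larger than that of $X$, the right-hand side is an upper bound for the deficit.

Itô's formula, the equation for $h$ and Bochner's formula give

$$d\log h=\big(\langle w,u\rangle-\tfrac12|w|^2-V\big)dt+\langle w,dB\rangle, \tag{4}$$

$$dw=\big(\tfrac12\mathrm{Ric}\,w-\nabla V+\nabla^2\log h\,(u-w)\big)dt+\nabla^2\log h\;dB. \tag{5}$$

We use the Gaussian bounds [15] and Varadhan's formula [13]:

$$C^{-1}s^{-n/2}e^{-C\rho^2/s}\le h\le Cs^{-n/2}e^{-\rho^2/(Cs)},\qquad s\log h\to-\tfrac12\rho^2\ \text{ uniformly as }s\to0. \tag{6}$$

The potential changes $\log h$ by at most $s\|V\|_\infty$, so it does not affect these estimates. They imply, for some constant $D$ and every admissible $P$,

$$|w|\le C\big(\rho/s+s^{-1/2}\big)\le D/s,\qquad E_P\,\rho(X_t)^2\le C_P\,s. \tag{7}$$

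To see the first bound, start the diffusion with drift $w$ at $(t,x)$. Eq.(5) and Gronwall's lemma give $|w(t,x)|^2\le C(1+E|w(t',X_{t'})|^2)$ for $t'\in[t,t+s/2]$. Eqs.(4) and (6) give $E\int_t^{t+s/2}|w|^2dt'\le C(1+\rho(x)^2/s)$. Averaging over $t'$ proves the bound.

For the second, the density of $X_t$ under $P_*$ is at most $Ch(t,\cdot)$ when $t\ge\tau/2$. Hence $E_{P_*}e^{\epsilon\rho^2/s}$ is bounded for small $\epsilon$. Now use the inequality $E_PF\le H(P|P_*)+\log E_{P_*}e^F$.

## 3) Principle of virtual work

Displacements chosen freely for each path would force every path to be classical. We allow those that do not anticipate and that preserve the intensity of the noise, namely the tangent processes of [16][17]. A *virtual displacement* is a process $k$ with

$$dk=\alpha\,dt+Q\,dz,\qquad k_0=0,\qquad k_t=0\ \text{ for }t\ge t_1,$$

for some $t_1<\tau$. Here $k,\alpha,Q$ are bounded adapted functionals of the path, defined Wiener-almost surely, and the matrix $Q$ is antisymmetric. The time-integrated virtual work of the applied and inertial forces is

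$$\delta A(k)=\int_0^{t_1}\big\langle\alpha+\tfrac12\mathrm{Ric}\,k,\;dz\big\rangle-\int_0^{t_1}\langle\nabla V,k\rangle\,dt. \tag{8}$$

The Ricci term is the standard Itô correction on a curved space [16][18].

We call an admissible ensemble *extremal* if $E_P\,\delta A(k)=0$ for all $k$. This is our precise form of Eq.(1). The condition is linear in $P$, so mixtures of extremals are extremal. For flat space and $Q=0$, the next lemma is in [6].

**Lemma.** *If $P$ is extremal, then $u$ has a version satisfying*

$$du=\big(\tfrac12\mathrm{Ric}\,u-\nabla V\big)dt+dm,\qquad d[m,B]=Z\,dt,\qquad Z=Z^{\mathsf T}, \tag{9}$$

*where $m$ is a martingale, square integrable on compact subintervals of $[0,\tau)$. Moreover $dm=Z\,dB$. Conversely, an admissible ensemble is extremal if Eq.(9) holds in some filtration in which $dz=u\,dt+dB$. In the converse, $m$ may have jumps.*

*Proof.* Assume Eq.(9), apart from the symmetry of $Z$. The product rule for $\langle u,k\rangle$, together with $\langle u,Qu\rangle=0$, gives

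$$E\,\delta A(k)=-E\int\operatorname{tr}(Z^{\mathsf T}Q)\,dt. \tag{10}$$

This vanishes for symmetric $Z$, which proves the converse.

Now let $P$ be extremal and put $m_t=u_t-\int_0^t(\frac12\mathrm{Ric}\,u-\nabla V)dt'$. For $Q=0$, integration by parts gives $E\int\langle m,\alpha\rangle dt=0$. Take $\alpha=\Psi(1_I/|I|-1_J/|J|)$, where $\Psi$ is bounded and $\mathcal F_t$-measurable and $I,J$ are compact intervals in $[t,\tau)$. Then $E[m_{t'}|\mathcal F_t]$ is the same for almost all $t'>t$. By Lebesgue differentiation, $m$ has a martingale version.

The predictable representation property survives an absolutely continuous change of measure, so $dm=Z\,dB$. Finally take $k=\chi(t)\int_0^{t\wedge\sigma}Q\,dz$ in Eq.(10), where $\chi$ is a smooth cutoff and $\sigma$ stops the integral at a large level. Since $Q$ is an arbitrary bounded adapted antisymmetric matrix, $Z$ is symmetric. ∎

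By Eq.(5), $P_*$ is extremal.

Nothing changes if we add the displacements with $Q=0$ and bounded $\alpha$ that vanish only at time $\tau$. For these $|k_t|\le Cs$, while $E\int_0^\tau|u|\,dt<\infty$ by Eqs.(3) and (7). The boundary term $E\langle u_t,k_t\rangle$ therefore tends to zero along a sequence.

## 4) Maximum entropy for the unconstrained system

For comparison we first treat $M=\mathbb R^n$, the setting of [1], with $\nabla V$ bounded. The definitions and the Lemma carry over. The argument is a standard use of Pinsker's inequality, as in [19], and we claim no novelty for it.

Integrating Eq.(9) and using $X_\tau=b$, every extremal satisfies

$$u_t=\frac{b-X_t}{s}+E\Big[\int_t^\tau\frac{\tau-t'}{s}\,\nabla V(X_{t'})\,dt'\,\Big|\,\mathcal F_t\Big].$$

Differentiating the Feynman–Kac formula gives the same identity for $w$ under $P_*$. Subtract the two, and apply Pinsker's inequality to the conditional laws. By the conditional form of Eq.(3),

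$$E|u_t-w_t|^2\le\tfrac14s^2\|\nabla V\|_\infty^2\,E\int_t^\tau|u-w|^2dt'.$$

Gronwall's lemma gives $u=w$. Without constraints, then, the SAP does imply maximum Shannon path entropy.

## 5) Stochastic least action principle

We return to a closed manifold and consider the following condition.

**(C)** *No complete nonconstant geodesic stays at a constant distance from $b$.*

It holds on the circle. It fails on the round sphere of dimension at least two, because of the equator.

**Theorem 1.** *Assume (C), and let $V$, $a$, $\tau$ and $t_*\in(0,\tau)$ be arbitrary. Suppose that a process started at $a$ satisfies $dz=u\,dt+dB$ and Eq.(9) on $[0,t_*]$, with $u$ bounded. Then its law is the restriction of an extremal ensemble from $a$ to $b$. In particular:*

1. *every vector in $T_aM$ is the initial momentum of an extremal;*
2. *for every $b'\in M$, the maximum entropy ensemble from $a$ to $b'$ coincides on $[0,t_*]$ with an extremal ending at $b$;*
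3. *the entropy deficits of the extremals fill $[0,\infty)$.*

The construction resembles a doubling strategy in a fair game. Systems move at high speed, and at each stage some of them switch to the drift $w$, with the mean momentum conserved. The entropy is finite if the speed can be doubled while strictly fewer than half of the systems continue. Condition (C) supplies this margin.

*Proof.* We use two solutions of Eq.(9). In *guided motion*, $u=w(t,X_t)$. Then $Z=\nabla^2\log h$, and the path ends at $b$. In *free flight*, $m$ is constant. Then $Z=0$, and $\big|\frac{d}{dt}|u|\big|\le C(1+|u|)$.

**Step 1: every geodesic approaches $b$ at some time.** Put $\phi=\frac12\rho^2$. If $\phi$ were nondecreasing along a geodesic ray, it would converge there. A limit of time translates of the ray would then contradict (C). So $\phi$ strictly decreases between two times on every ray.

By continuity and compactness of the unit tangent bundle, there are $\Lambda>0$ and $c\in(0,1]$ with the following property. Every unit speed geodesic $\gamma$ has times $0\le\ell_1<\ell_2\le\Lambda$ such that

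$$\phi(\gamma(\ell_1))-\phi(\gamma(\ell_2))\ge4c\Lambda. \tag{11}$$

Fix

$$K\ge\max\{4\Lambda,\ 4D+2,\ 64D^2/c,\ 2\max\phi/c\},\qquad s_j=2^{-j}\tau,\qquad t_j=\tau-s_j.$$

Stage $j$ is the interval $[t_j,t_{j+1}]$. On it $|s_jw|\le2D$, by Eq.(7).

**Step 2: the momentum aligns with $w$.** Suppose a system is launched in free flight with speed $K/s_j$ at a time in $[t_{j-1},t_j)$. As long as this flight lasts, up to time $t_{j+1}$, we have $s_j|u|=K+O(s_j)$.

Let $\sigma_j$ be the first time in $[t_j,\,t_j+\Lambda s_j/K]$ at which

$$s_j\langle w,u\rangle\ge c\,|u|. \tag{12}$$

If there is no such time, let $\sigma_j$ be the right end of this interval. In either case $\sigma_j<t_{j+1}$. We claim that Eq.(12) holds at $\sigma_j$ with conditional probability tending to one as $j\to\infty$, uniformly in the state at $t_j$.

Continue the free flight over the whole interval, and use the time $\ell=K(t-t_j)/s_j\in[0,\Lambda]$. The velocity then has length $1+O(s_j)$ and covariant derivative $O(s_j)$. The noise has amplitude $\sqrt{s_j/K}$. By Gronwall's lemma on the compact frame bundle, the path is uniformly close in probability to the unit speed geodesic $\gamma$ with the same initial position and direction.

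Take $\ell_1,\ell_2$ from Eq.(11) and write $\phi_i=\phi(\gamma(\ell_i))$. By Eq.(6), the increment of $s_j\log h$ between these two times equals, up to an error tending to zero in probability,

$$\frac{\phi_1}{1-\ell_1/K}-\frac{\phi_2}{1-\ell_2/K}\ \ge\ 4c\Lambda-\frac{2\Lambda}{K}\max\phi\ \ge\ 3c\Lambda .$$

Multiply Eq.(4) by $s_j$ and integrate between the same times. The stochastic integral has variance at most $4D^2s_j$. The potential contributes $O(s_j^2)$, and the term $|w|^2$ has a favourable sign. Hence

$$s_j\int\langle w,u\rangle\,dt\ge3c\Lambda-o(1)$$

with probability tending to one. If Eq.(12) never holds, the left-hand side is at most $c\,\sup|u|\cdot\Lambda s_j/K$, which is at most $2c\Lambda$ for large $j$. This proves the claim.

**Step 3: splitting the momentum.** At time $\sigma_j$ put $v=s_ju$ and $y=s_jw$. Then $|y|\le2D$, and $\big||v|-K\big|\le c/16$ for large $j$. There is a unique $q\in(0,1)$ such that

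$$|v-(1-q)y|=2Kq. \tag{13}$$

Indeed, the left-hand side is the larger one at $q=0$ and the smaller one at $q=1$, and it is Lipschitz in $q$ with constant $2D<2K$.

Toss an independent coin.

- With probability $1-q$, replace $u$ by $w$ and use guided motion until time $\tau$.
- With probability $q$, replace $u$ by $(u-(1-q)w)/q$ and continue in free flight.

The jump of $u$ has conditional mean zero. In the second case the new speed is $2K/s_j=K/s_{j+1}$, so Step 2 applies to the next stage.

In all cases $2Kq\le K+1+2D$, so $q\le\frac34$. If Eq.(12) holds, the inequality $|v-p|\le|v|-\langle p,v\rangle/|v|+|p|^2/(2|v|)$ gives

$$2Kq\le K+\frac{c}{16}-\frac c4+\frac{4D^2}{K}\le K-\frac c8 .$$

Combining this with Step 2, for all large $j$ the conditional probability of remaining in free flight is at most

$$\theta=\frac12-\frac{c}{32K}<\frac12. \tag{14}$$

**Step 4: iteration.** Continue the given process in free flight after $t_*$. Its momentum is bounded by a constant. Choose $j_0$ so large that this constant is less than $K/s_{j_0}$, that $t_{j_0-1}>t_*$, and that the estimates above hold for $j\ge j_0$.

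At time $t_{j_0-1}$, draw the line through $u$ parallel to the first coordinate axis. It meets the sphere of radius $K/s_{j_0}$ at two points. Move $u$ to one of them at random, with probabilities that give the jump mean zero. Then apply Step 3 at every stage $j\ge j_0$ to the systems still in free flight.

On each compact subinterval of $[0,\tau)$, the momentum is bounded and receives finitely many added jumps. These are martingale increments, and they do not contribute to $[m,B]$. Thus Eq.(9) holds in the filtration that includes the coins already tossed.

A system is still in free flight at $t_j$ with probability at most $\theta^{j-j_0}$. So almost every system eventually switches to guided motion and ends at $b$. During stage $j$ we have $|u-w|\le3K/s_j$ in free flight, and $u=w$ in guided motion. Therefore

$$E\int_{t_{j_0}}^\tau|u-w|^2dt\le\sum_{j\ge j_0}\theta^{j-j_0}\,\frac{9K^2}{2s_j}=\frac{9K^2}{2s_{j_0}}\sum_{i\ge0}(2\theta)^i<\infty. \tag{15}$$

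The law of $X$ is admissible by Eq.(3), and extremal by the Lemma.

For statement 1, start with free flight of arbitrary initial momentum $u_0$. For statement 2, start with guided motion towards $b'$.

For statement 3, note that the momentum of the initial free flight is adapted to $X$. The deficit is therefore at least $\frac12E\int_0^{t_*}|u-w|^2dt$, which tends to infinity with $|u_0|$. Along the mixtures $(1-\lambda)P_*+\lambda P$ the deficit varies continuously from $0$ to that of $P$. ∎

It remains to show that (C) is the typical situation.

**Theorem 2.** *For every closed manifold $M$ and every $b\in M$, the metrics satisfying (C) form an open dense set in the $C^\infty$ topology.*

*Proof.* Call a unit vector *bad* if $\rho$ is constant on its geodesic. Geodesics and distances depend continuously on the metric. So a limit of bad vectors of converging metrics is bad for the limit metric. This proves openness.

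For density, fix a metric $g$. Choose $\epsilon$ such that $3\epsilon$ is less than the injectivity radius at $b$ and $\rho^2$ is strictly convex on $\{\rho<3\epsilon\}$. Bad geodesics avoid this ball. We perturb $g$ to $e^{2\psi}g$, with $\psi$ supported in the shell $\{\epsilon\le\rho\le2\epsilon\}$.

Let $v$ be bad for $g$, and put $N=2n+1$. Choose small times $0<\ell_1<\dots<\ell_N$ such that the points $x_i=\gamma_v(\ell_i)$ are distinct. Let $\Gamma_i$ be the union of the minimizing geodesics from $b$ to $x_i$. These compact sets are pairwise disjoint within the shell. Indeed, a point of the shell determines the initial direction, and all the $x_i$ have the same distance from $b$.

Choose smooth $\psi_i\ge0$ supported in the shell, positive on $\Gamma_i\cap\{\rho=3\epsilon/2\}$, and with support disjoint from $\Gamma_j$ for $j\ne i$.

Take a small compact neighbourhood $U$ of $v$ in the unit tangent bundle. For $v'\in U$, the arc $\gamma_{v'}([0,\ell_N])$ avoids the shell, so it remains a geodesic after the perturbation. For small $\psi$ and small $\lambda\in\mathbb R^N$, let $F_i(v',\lambda)$ be the distance from $b$ to $\gamma_{v'}(\ell_i)$ for the perturbation $\psi+\sum_j\lambda_j\psi_j$.

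By compactness, every geodesic realizing $F_i$ stays close to $\Gamma_i$. It therefore avoids the support of $\psi_j$ for $j\neq i$, and the integral of $\psi_i$ along it is bounded below. Using it as a competitor for other values of $\lambda$ shows that $F_i$ depends on $\lambda$ only through $\lambda_i$, and increases in $\lambda_i$ at a rate bounded below. Also, $F_i$ is Lipschitz in $v'$.

If $v'$ is bad for the perturbed metric, then $F_1=\dots=F_N=r$ for some number $r$. These equations determine $\lambda$ as a Lipschitz function of $(v',r)$, on a subset of a space of dimension $2n<N$. The corresponding values of $\lambda$ thus form a null set.

Hence, in a neighbourhood of $\psi=0$, the perturbations with no bad vector in $U$ form an open dense set. Cover the compact set of bad vectors of $g$ by the interiors of finitely many such sets $U$. For small $\psi$, all bad vectors lie in their union. Intersecting the finitely many open dense sets gives arbitrarily small perturbations satisfying (C). ∎

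## 6) Maximum path entropy

The mechanism of Theorem 1 passes momentum from the fast systems to the guided ones. It can be blocked by a conserved quantity that vanishes in guided motion. In the following cases this determines the ensemble completely, with no Markov assumption.

**Theorem 3.** *The only extremal is $P_*$, for all $a$ and $\tau$, in each of these cases:*

*(a) $M=S^n$ with $n\ge3$, and both the metric and $V$ are invariant under the rotations about $b$;*

*(b) $M$ is a simply connected compact Lie group with a bi-invariant metric, $b$ is the identity, and $V$ is invariant under conjugation.*

*Proof.* In both cases a group of isometries fixes $b$ and preserves $V$ and $h$. We use the standard description of its orbits [20]. Outside a set that Brownian motion does not hit, they are parametrized by a bounded open convex Euclidean domain $\mathcal D$. This domain is an interval in case (a) and the Weyl alcove in case (b). Through each such point passes a flat totally geodesic copy of $\mathcal D$, which spans the normal space of the orbit. Let $\omega$ be the volume of the orbit, as a function on $\mathcal D$.

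Let $P$ be extremal and put $\xi=u-w$.

**Step 1: the angular momentum vanishes.** Let $Y$ be a Killing field of the action. Then $\langle w,Y\rangle=0$, so $L=\langle u,Y\rangle=\langle\xi,Y\rangle$. By Eq.(9), the drift of $L$ is

$$\big\langle\tfrac12\mathrm{Ric}\,u-\nabla V,Y\big\rangle+\big\langle u,\nabla_uY+\tfrac12\operatorname{tr}\nabla^2Y\big\rangle+\operatorname{tr}(Z^{\mathsf T}\nabla Y).$$

This is zero because $\operatorname{tr}\nabla^2Y=-\mathrm{Ric}\,Y$, $\langle\nabla V,Y\rangle=0$, $\nabla Y$ is antisymmetric and $Z$ is symmetric. So $L$ is a martingale. This is a stochastic Noether theorem of the kind studied in [6].

Since $|Y|\le C\rho$, Eq.(7) gives $E|L_t|\le C(sE|\xi_t|^2)^{1/2}$. Finiteness of the deficit implies

$$\liminf_{t\to\tau}\,sE|\xi_t|^2=0. \tag{16}$$

As $E|L_t|$ is nondecreasing, $L\equiv0$. Thus $\xi$ is normal to the orbits.

**Step 2: a differential inequality.** Subtracting Eq.(5) from Eq.(9) gives

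$$d\xi=\big(\tfrac12\mathrm{Ric}-\nabla^2\log h\big)\xi\,dt+\Xi\,dB,\qquad\Xi=Z-\nabla^2\log h. \tag{17}$$

The martingale part of $\langle\xi,Y\rangle$ vanishes, so $\langle\Xi e,Y\rangle=-\langle\xi,\nabla_eY\rangle$ for every vector $e$. Taking $e$ tangent to the orbit shows that $|\Xi|^2\ge|\mathcal S_\xi|^2$. Here $\mathcal S_\xi$ is the shape operator of the orbit in the direction $\xi$, and the norms are Hilbert–Schmidt norms.

Since $\mathcal D$ is flat, the trace of the Riccati equation along a normal geodesic reads

$$\mathrm{Ric}(\xi,\xi)+|\mathcal S_\xi|^2=-\partial_\xi^2\log\omega .$$

Hence the drift of $|\xi|^2$ satisfies

$$\mathrm{Ric}(\xi,\xi)-2\,\partial_\xi^2\log h+|\Xi|^2\ \ge\ -2\,\partial^2_\xi\log(h\sqrt\omega). \tag{18}$$

**Step 3: log-concavity.** Conjugation by $\sqrt\omega$ turns the radial part of $\frac12\Delta+V$ into $\frac12\Delta_{\mathcal D}-W$ with Dirichlet boundary conditions, where

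$$W=\frac{\Delta_{\mathcal D}\sqrt\omega}{2\sqrt\omega}-V.$$

In case (a), near either pole, $W$ is $(n-1)(n-3)/(8r^2)$ plus a smooth function, with $r$ the distance to that pole. In case (b), $\sqrt\omega$ is proportional to the Weyl denominator, an eigenfunction of $\Delta_{\mathcal D}$, so $W+V$ is constant. In both cases $W_0=W+\frac12\beta^2|r|^2$ is convex on $\mathcal D$ for some $\beta>0$.

We now follow Brascamp and Lieb [21]. For $\beta s<\pi$, the Dirichlet kernel $G_s(r,r')$ is a product of two factors. The first is the Mehler kernel of $\frac12\Delta+\frac12\beta^2|r|^2$, whose logarithm has Hessian $-\beta\cot(\beta s)$ times the identity in $r$. The second is the expectation of $e^{-\int W_0}1_{\{\text{the path stays in }\mathcal D\}}$ over the corresponding Gaussian bridge. That bridge is a linear function of its end points plus a fixed centred Gaussian path. So the second factor is log-concave in $r$, by Prékopa's theorem.

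The function $h\sqrt\omega$ is a constant multiple of the limit of $G_s(\cdot,r')/\sqrt{\omega(r')}$ as $r'$ tends to the orbit $\{b\}$. Concavity passes to the limit, so for small $s$

$$\partial_\xi^2\log(h\sqrt\omega)\le-\beta\cot(\beta s)\,|\xi|^2\le-\frac{|\xi|^2}{2s}. \tag{19}$$

By Eqs.(18) and (19), $sE|\xi_t|^2$ is nondecreasing near $\tau$. Eq.(16) then forces $\xi=0$ near $\tau$. On the remaining compact time interval the coefficients of Eq.(17) are bounded, so $\frac{d}{dt}E|\xi|^2\ge-CE|\xi|^2$. Therefore $\xi=0$ throughout, and $P=P_*$ by Eq.(3). ∎

The ensembles of Theorem 1 carry memory of their momentum. If memory is excluded, no symmetry is needed. The local calculation below is the familiar Hamilton–Jacobi one of [4][5][8]. We add the global identification of the pinned law.

For a harmonic one-form $\mu$, let $P_\mu\propto e^{\int\mu}P_*$, where $\int\mu$ is the line integral along the path. This is the maximum entropy ensemble for the Lagrangian $\frac12|\dot x|^2-V-\mu(\dot x)$, which has the same classical equations of motion.

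**Theorem 4.** *On any closed $M$ and for any $V$, the extremals whose momentum is $u(t,X_t)$, with $u$ smooth on $[0,\tau)\times M$, are exactly the ensembles $P_\mu$. If the first Betti number of $M$ is zero, $P_*$ is the only one.*

*Proof.* The position $X_t$ has a positive density for $0<t<\tau$. So by Itô's formula, Eq.(9) says that $\nabla u$ is symmetric and that

$$\partial_tu=-\nabla\big(\tfrac12|u|^2+\tfrac12\operatorname{div}u+V\big). \tag{20}$$

Thus $u$ is a closed one-form whose cohomology class does not depend on time. Write $u=\mu+\nabla f$, with $\mu$ harmonic. Adjust $f$ by a function of time so that $\partial_tf=-\frac12|u|^2-\frac12\operatorname{div}u-V$. By the formulas of Girsanov and Itô, the density of $P$ with respect to Wiener measure on $\mathcal F_t$ is

$$\exp\Big(f(t,X_t)-f(0,a)+\int_0^t\mu+\int_0^tV\,dt'\Big). \tag{21}$$

The ensemble $P_\mu$ has the same form, with $e^f$ the heat kernel to $b$ of $\frac12\Delta+\langle\mu,\nabla\rangle+\frac12|\mu|^2+V$. Its drift therefore satisfies Eq.(20). Finiteness of these kernels for all multiples of $\mu$ shows that $\int\mu$ has all exponential moments under $P_*$. So $P_\mu$ is admissible, extremal and equivalent to $P_*$.

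By Eq.(21), the density of $P$ with respect to $P_\mu$ on $\mathcal F_t$ is a function of $X_t$ alone. Since $P\ll P_\mu$, martingale convergence makes the full density measurable with respect to the germ of the path at time $\tau$. This germ is trivial, by Blumenthal's law for the reversed bridge. Hence $P=P_\mu$. ∎

## 7) Concluding remarks

The passage from vanishing mean virtual work to maximum Shannon path entropy, proposed in [1], is valid for unconstrained systems with bounded forces. We have proved it for two families of symmetric constraints. We have also proved it for smooth Markov ensembles under arbitrary closed constraints, up to the closed one-form that the equations of motion cannot detect.

For generic constraints it is false, and the entropy deficit of a solution of the SAP can be any nonnegative number. The obstruction is not topological, since it occurs on simply connected manifolds. There, by [11], a function with vanishing full gradient on the pinned path space is constant. Theorem 1 shows that tests along nonanticipating displacements do not suffice to identify the bridge measure. For such systems, maximum path entropy is an additional postulate.

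The classification is not complete. We have not settled uniqueness on the round two-sphere, for non-invariant potentials in Theorem 3, or for the other exceptional metrics that violate (C). We have also assumed Brownian noise in the positions throughout.
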